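\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[Maximal restriction beyond affine arclength]{Sharp maximal Fourier restriction for convex curves beyond affine arclength}
\author{Claude}
\date{Autonomous unpublished manuscript}

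\begin{abstract}
Fraccaroli proved uniform maximal Fourier restriction estimates for all convex curves in the plane with respect to affine arclength, a measure that vanishes on many such curves. We prove uniform estimates for arbitrary weights, in terms of a Wolff energy on the circle of normal directions. Affine arclength is a special case. For Euclidean arclength, and more generally for reverse H\"older weights, our bound is comparable to the norm of the operator for every convex curve and all exponents, endpoints included. We also determine, up to a set of zero length, the part of a convex curve on which the Fourier transforms of $L^p$ functions have Lebesgue points. It is the set where an integral of Wiener type converges.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a measure carried by a curve $\Gamma\subseteq\R^2$. The Fourier restriction problem asks for which exponents the inequality
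\begin{equation}\label{eq:linear}
\norm{\widehat f}_{L^q(\Gamma,\mu)}\le N\norm{f}_{L^p(\R^2)}
\end{equation}
holds for all Schwartz functions $f$. For arclength on the circle, the work of Fefferman and Stein \cite{Fef} and Zygmund \cite{Zyg} gives the answer $1\le p<4/3$, $q\le p'/3$. See also Carleson and Sj\"olin \cite{CS}. Sj\"olin \cite{Sj} showed that the estimate with $q=p'/3$ is uniform over $\mathcal C^2$ convex curves if $\mu$ is the affine arclength measure $\nu=\kappa^{1/3}\sigma$. Here $\sigma$ is Euclidean arclength and $\kappa$ is the curvature.

M\"uller, Ricci, and Wright \cite{MRW} asked whether the restriction can be recovered pointwise from averages of $\widehat f$, and introduced maximal restriction estimates for this purpose. For the circle, Ramos \cite{Ram} proved such estimates in the full range for the strong maximal function
\begin{equation*}
M\widehat f(x)\coloneqq\sup_R\frac1{\abs R}\int_R\abs{\widehat f(x+y)}\diff y,
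\end{equation*}
where $R$ runs over the axis-parallel rectangles with centre at the origin. Kova\v c \cite{Kov} and Bulj and Kova\v c \cite{BK} derived maximal estimates from \eqref{eq:linear} for general measures. They require $p<q$ and take the absolute value outside of the average.

Fraccaroli \cite{Fra} removed all regularity assumptions on the curve. We follow him in calling \emph{convex curve} the boundary of any non-empty open convex subset of $\R^2$. Its curvature $\kappa$ exists $\sigma$-almost everywhere. His main theorem is equivalent to the bound
\begin{equation}\label{eq:fra}
\norm{M\widehat f}_{L^{p'/3}(\Gamma,\nu)}\le C(p)\norm f_{L^p(\R^2)},\qquad 1\le p<4/3,
\end{equation}
for all convex curves. It implies that $\nu$-almost every point of $\Gamma$ is a Lebesgue point of $\widehat f$.

On the line $q=p'/3$ the measure in \eqref{eq:fra} cannot be enlarged. Indeed, Knapp's example shows that \eqref{eq:linear} implies \emph{Oberlin's condition}
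\begin{equation}\label{eq:knapp}
\mu(R)\le C\abs R^{q/p'}\qquad\text{for all rectangles $R$, in any position and direction.}
\end{equation}
For $q=p'/3$ this forces $\mu\le C'\nu$, by the comparison between $\nu$ and Oberlin's affine measure \cite{Obe,Fra}. However, a strictly convex $\mathcal C^1$ curve may have $\kappa=0$ almost everywhere, and then \eqref{eq:fra} is empty. Even for a smooth curve, it says nothing about the set $\{\kappa=0\}$, which may have positive length.

For $\mu=\sigma$, sharp linear estimates are known for curves of finite type, see Sogge \cite{Sog}. Recently, Vergara \cite{Ver} considered $\mathcal C^2$ convex curves with doubling turning measure. He bounded the local $L^4$ norm of $\widehat{g\sigma}$ by a truncated quadratic energy of the image of $\abs g^2\sigma$ under the Gauss map.

In this paper we extend \eqref{eq:fra} to arbitrary weights. We solve completely both the restriction problem and the Lebesgue point problem for arclength on an arbitrary convex curve. Let $n\colon\Gamma\to\Sp$ be the outer unit normal, which is defined outside a countable set, and let $n_\#$ denote the push-forward of measures by $n$. A \emph{weight} is a Borel function from $\Gamma$ to $[0,\infty)$. The answers are expressed through the nonlinear potential of Hedberg and Wolff \cite{HW}.

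\begin{definition}
Let $1<p\le4/3$ and let $S$ be a Borel measure on $\Sp$. Its \emph{Wolff potential} and its \emph{Wolff energy} are
\begin{equation*}
W_pS(\omega)\coloneqq\int_0^\infty\frac{S(B(\omega,r))^{p'-3}}{r^2}\diff r,\qquad\qquad\E_p(S)\coloneqq\int_{\Sp}W_pS\diff S,
\end{equation*}
where $B(\omega,r)\subseteq\Sp$ is the set of points at angular distance less than $r$ from $\omega$.
\end{definition}

All of our upper bounds come from the following inequality.

\begin{theorem}\label{thm:energy}
Let $1<p<4/3$ and $s=p/(2-p)$. There is a constant $C=C(p)$ such that, for every convex curve $\Gamma$, every weight $g$, and every $f\in L^p(\R^2)$,
\begin{equation*}
\int_\Gamma M\widehat f\;g\diff\sigma\le C\,\E_p\big(n_\#(g^s\sigma)\big)^{1/p'}\norm f_{L^p(\R^2)}.
\end{equation*}
\end{theorem}

To state its consequences for $L^q$ norms, we define for a finite measure $S$ on $\Sp$
\begin{equation}\label{eq:char}
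[S]_{p,q}\coloneqq
\begin{cases}
\displaystyle\sup_I\frac{S(I)^{p'/q-2}}{\abs I},&\text{if $p<q$,}\\[3mm]
\displaystyle\sup_I\frac{\E_p(1_IS)}{S(I)},&\text{if $p=q$,}\\[3mm]
\displaystyle\norm{W_pS}_{L^{q(p-1)/(p-q)}(S)},&\text{if $q<p$.}
\end{cases}
\end{equation}
The suprema are over the arcs $I\subseteq\Sp$ with $S(I)>0$. We put $[0]_{p,q}=0$, and $[S]_{p,q}=\infty$ if $S$ is infinite.

\begin{theorem}\label{thm:main}
Let $1<p<4/3$, $1\le q\le p'/3$, and $m=p'/(p'-2q)$. Let $\Gamma$ be a convex curve, let $w$ be a weight, and put $S=n_\#(w^m\sigma)$.
\begin{enumerate}
\item[(i)] For every $f\in L^p(\R^2)$ we have
\begin{equation*}
\norm{M\widehat f}_{L^q(\Gamma,w\sigma)}\le C(p,q)\,[S]_{p,q}^{1/p'}\norm f_{L^p(\R^2)}.
\end{equation*}
\item[(ii)] Suppose that, for every subarc $A\subseteq\Gamma$ of finite positive length,
\begin{equation}\label{eq:RH}
\Big(\frac1{\sigma(A)}\int_Aw^m\diff\sigma\Big)^{1/m}\le\frac D{\sigma(A)}\int_Aw\diff\sigma<\infty.
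\end{equation}
If \eqref{eq:linear} holds for $\mu=w\sigma$, then $[S]_{p,q}^{1/p'}\le C(p,q,D)N$.
\end{enumerate}
In particular, for arclength on any convex curve, the norms of both the linear and the maximal restriction operator are comparable to $[n_\#\sigma]_{p,q}^{1/p'}$, with constants depending only on $p$ and $q$.
\end{theorem}

Fraccaroli's theorem is the case $w=\kappa^{1/3}$, $q=p'/3$ of part (i). Then $m=3$, $p<q$, and $S(I)\le\abs I$, because the integral of $\kappa$ over an arc is at most the angle through which the normal turns. Thus $[S]_{p,q}\le1$. The case $p=1$ is trivial. For $p>1$ and $q\ge1$ outside the range of Theorem~\ref{thm:main}, no non-zero weight satisfies \eqref{eq:linear}, see Remark~\ref{rmk:range}.

Our third theorem is a criterion of Wiener type for Lebesgue points. We say that $x$ is a \emph{strong Lebesgue point} of $\widehat f$, with \emph{value} $c$, if the average of $\abs{\widehat f(x+\cdot)-c}$ over $R$ tends to zero with the diameter of $R$. Here $R$ is as in the definition of $M$. We write $S_\Gamma\coloneqq n_\#\sigma$ for the \emph{surface area measure} of $\Gamma$.

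\begin{theorem}\label{thm:wiener}
Let $1<p\le4/3$, let $\Gamma$ be a compact convex curve, and put $V(x)=W_pS_\Gamma(n(x))$.
\begin{enumerate}
\item[(i)] For every $f\in L^p(\R^2)$ we have
\begin{equation}\label{eq:hardy}
\int_{\{V<\infty\}}(M\widehat f)^p\,V^{1-p}\diff\sigma\le C(p)\norm f_{L^p(\R^2)}^p.
\end{equation}
Moreover, $\sigma$-almost every point of $\{V<\infty\}$ is a strong Lebesgue point of $\widehat f$. The values are the limit of $\widehat f_j$ in $L^p(\{V<\infty\},V^{1-p}\sigma)$, for any sequence of Schwartz functions $f_j$ converging to $f$ in $L^p(\R^2)$.
\item[(ii)] There is $f\in L^p(\R^2)$ such that, for $\sigma$-almost every $x\in\{V=\infty\}$,
\begin{equation*}
\limsup_{r\to0}\ \re\frac1{\pi r^2}\int_{\abs y<r}\widehat f(x+y)\diff y=+\infty.
\end{equation*}
\end{enumerate}
\end{theorem}

By Remark~\ref{rmk:geometric}, the condition $V(x)<\infty$ is equivalent to
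\begin{equation}\label{eq:wiener}
\int_\Gamma\frac{\abs{x-y}^{p'-4}}{\abs{n(x)-n(y)}}\diff\sigma(y)<\infty.
\end{equation}
This depends only on an arbitrarily short arc around $x$, so the criterion also applies locally to non-compact curves. If $p<4/3$, then \eqref{eq:wiener} holds wherever $\kappa(x)>0$, which recovers the result on Lebesgue points in \cite{Fra}. If $p=4/3$, it fails almost everywhere on every convex curve.

We record two corollaries. The first says that for $p<q$ Knapp's example is the only obstruction.

\begin{corollary}\label{cor:knapp}
Let $1<p<q\le p'/3$, let $\Gamma$ be a convex curve, and let $\mu=w\sigma$ with $w$ satisfying \eqref{eq:RH}, for instance $\mu=\sigma$. Then $f\mapsto M\widehat f$ is bounded from $L^p(\R^2)$ to $L^q(\Gamma,\mu)$ if and only if \eqref{eq:knapp} holds.
\end{corollary}

The second identifies the exponent that replaces $4/3$ on a given curve.

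\begin{corollary}\label{cor:dim}
Let $\Gamma$ be a compact convex curve, let $1<p<4/3$, and let $\delta\in[0,1]$ be the infimum of the Hausdorff dimensions of the Borel sets of positive $S_\Gamma$-measure.
\begin{enumerate}
\item[(i)] If $p'>3+1/\delta$, then for every $f\in L^p(\R^2)$, $\sigma$-almost every point of $\Gamma$ is a strong Lebesgue point of $\widehat f$. This is false if $p'<3+1/\delta$, where $1/0=\infty$.
\item[(ii)] Suppose that $\delta>0$ and that $S_\Gamma(B(\omega,r))$ is comparable to $r^\delta$ for $\omega$ in the support of $S_\Gamma$ and $0<r\le1$. Let $1\le q\le p'/3$. Then $f\mapsto M\widehat f$ is bounded from $L^p(\R^2)$ to $L^q(\Gamma,\sigma)$ if and only if
\begin{equation*}
p'>3+\frac1\delta,\qquad\qquad q\le\frac{\delta}{1+2\delta}\,p'.
\end{equation*}
\end{enumerate}
\end{corollary}

By Minkowski's existence theorem \cite{Sch}, every non-zero finite even measure on $\Sp$ without atoms is the surface area measure of a compact convex curve. If it is singular, then $\nu=0$ on that curve. Indeed, $n_\#(\kappa\sigma)$ is absolutely continuous with respect to both $S_\Gamma$ and Lebesgue measure. Thus Corollary~\ref{cor:dim} gives sharp results for many curves on which \eqref{eq:fra} is empty. For singular measures with $\delta=1$ it gives the whole range $1<p<4/3$.

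One would like to dispense with \eqref{eq:RH} in Corollary~\ref{cor:knapp}. This is impossible anywhere below the line $q=p'/3$.

\begin{proposition}\label{prop:example}
Let $1<p<4/3$ and $1\le q<p'/3$. There is a weight $w$ on the parabola such that $\mu=w\sigma$ satisfies \eqref{eq:knapp} but not \eqref{eq:linear}.
\end{proposition}

Nor can \eqref{eq:RH} be removed from Theorem~\ref{thm:main}(ii), see Remark~\ref{rmk:ryou}. We do not characterize the norm inequalities for completely arbitrary weights, where arithmetic structure plays a role, and we do not treat measures singular with respect to $\sigma$.

We close with the origin of the methods. The linearization of $M$, and its combination with the Carleson--Sj\"olin change of variables, are taken from \cite{MRW,Ram,Fra}. Applied to a whole arc, that argument leads to the quadratic energy $\iint\abs{\omega-\omega'}^{1-s}\diff S\diff S$. In the setting of Corollary~\ref{cor:dim}(ii), this energy is finite only for $p'>2+2/\delta$.

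We apply the argument instead to pairs of separated arcs, as in Tao, Vargas, and Vega \cite{TVV}. We select the pairs by a pointwise inequality in the spirit of Bourgain and Guth \cite{BG}. The new point is that we pair one short arc with arcs of all larger sizes. This produces geometric decay in the ratio of the sizes, and so the scales can be summed without loss. The three quantities in \eqref{eq:char} are those in the trace theorems of Adams \cite{Ada}, Kerman and Sawyer \cite{KS}, and Cascante, Ortega, and Verbitsky \cite{COV}.

\subsection*{Guide to the paper}
Section~\ref{sec:prelim} collects notation and auxiliary facts, and those on dyadic potentials are proved in Appendix~\ref{sec:appendix}. Theorem~\ref{thm:energy} is proved in Section~\ref{sec:energy} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:wiener} contains the proofs of Theorem~\ref{thm:wiener}, the corollaries, and Proposition~\ref{prop:example}.

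\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We use $\widehat f(x)=\int f(\xi)e^{-2\pi ix\cdot\xi}\diff\xi$. The constants implicit in $\lesssim$ and $\approx$ depend only on $p$ and $q$. Throughout the proofs we write
\begin{equation*}
P=p',\qquad s=(P/2)'=\frac p{2-p},\qquad u=P-2=\frac Ps.
\end{equation*}
For $1\le q\le P/3$ we also write $m=P/(P-2q)$ and $a=q'/s\in(1,\infty]$. We have
\begin{equation}\label{eq:exponents}
\frac ms=1+\frac{m-1}{q'},\qquad\qquad u-\frac ua=\frac Pq-2.
\end{equation}
The cases $p<q$, $p=q$, and $q<p$ correspond to $a<u$, $a=u$, and $a>u$.

A \emph{grid} $\D$ is the family of half-open arcs obtained by cutting $\Sp$ at one point and bisecting repeatedly. It includes $\Sp$ itself. A \emph{quarter} is a half-open arc of length $\pi/2$. If $Q_0\in\D$ is a quarter, then $\D(Q_0)$ denotes the family of arcs of $\D$ contained in $Q_0$. We fix a grid $\D_0$ and let $\D_1$ be its rotation by $2\pi/3$.

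\subsection{Real analysis}
We use the Hausdorff--Young inequality and the boundedness of $M$ on $L^r(\R^2)$ for $r>1$. We also use the following consequence of the square function estimate for arbitrary intervals.

\begin{theorem}[Rubio de Francia \cite{RdF}]\label{thm:RdF}
Let $2\le P<\infty$. For all pairwise disjoint intervals $A_j\subseteq\R$ and every $k\in L^1(\R)\cap L^2(\R)$,
\begin{equation*}
\sum_j\norm{\widehat{1_{A_j}k}}_{L^P(\R)}^P\le C(P)\norm{\widehat k}_{L^P(\R)}^P.
\end{equation*}
\end{theorem}

Fix a finite measure $S$ on $\Sp$ and a grid $\D$. For $H\ge0$, let $\avg H_Q$ be the average of $H$ over $Q$ with respect to $S$, and let $H^*(\omega)=\sup_{\omega\in Q\in\D}\avg H_Q$. Arcs with $S(Q)=0$ are always omitted. By Doob's inequality, $H\mapsto H^*$ is bounded on $L^r(S)$ for $1<r\le\infty$, uniformly in $S$. We define
\begin{equation*}
W^\D S(\omega)\coloneqq\sum_{\omega\in Q\in\D}\frac{S(Q)^{u-1}}{\abs Q},\qquad\qquad\E^\D(S)\coloneqq\sum_{Q\in\D}\frac{S(Q)^u}{\abs Q}=\int W^\D S\diff S.
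\end{equation*}

\begin{lemma}\label{lem:dyadic}
Let $1<p\le4/3$. For every finite measure $S$ and every grid $\D$,
\begin{gather*}
W^\D S\lesssim W_pS\lesssim W^{\D_0}S+W^{\D_1}S,\\
\E_p(S)\approx\E^\D(S)\approx\sum_{Q\in\D,\ \abs Q\le\pi/2}\frac{S(Q)^u}{\abs Q}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:trace}
Let $1<p<4/3$ and $1\le q\le P/3$. For a finite measure $S$, let $T(S)\in[0,\infty]$ be the least constant such that
\begin{equation*}
\E_p(HS)\le T(S)\norm H_{L^a(S)}^u
\end{equation*}
for all non-negative $H\in L^a(S)$. Then $T(S)\approx[S]_{p,q}$.
\end{lemma}

\subsection{Convex curves}\label{sec:curves}
For $I\subseteq\Sp$ we put $\Gamma_I=n^{-1}(I)$. Let $Q_0$ be a quarter. Rotate the plane so that $Q_0$ is centred at $(0,-1)$, and identify $Q_0$ with an interval of angles with endpoints $\pm\pi/4$. Up to a countable set, which we ignore, $\Gamma_{Q_0}$ is the graph
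\begin{equation*}
z(t)=(t,\varphi(t))
\end{equation*}
of a convex function $\varphi$ over an interval, with $\abs{\varphi'}\le1$. The normal at $z(t)$ corresponds to the angle $\arctan\varphi'(t)$. Hence $\diff t\le\diff\sigma\le\sqrt2\diff t$. For an arc $I\subseteq Q_0$, the set $\Gamma_I$ is the graph over an interval $A_I$ on which $\varphi'\in\tan I$. For $\alpha,\beta\in Q_0$ we have
\begin{equation}\label{eq:tan}
\abs{\alpha-\beta}\le\abs{\tan\alpha-\tan\beta}\le2\abs{\alpha-\beta}.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $I,J$ be subarcs of a quarter at distance at least $\rho>0$. For every Borel function $\Psi\ge0$ on $\R^2$,
\begin{equation*}
\int_{\Gamma_I}\int_{\Gamma_J}\Psi(x+x')\diff\sigma(x')\diff\sigma(x)\le\frac2\rho\int_{\R^2}\Psi.
\end{equation*}
\end{lemma}

\begin{proof}
The statement is invariant under rotations, so we use the coordinates above. Fix $c\in\R$. On the interval $A_I\cap(c-A_J)$, the function $t\mapsto\varphi(t)+\varphi(c-t)$ is Lipschitz. By \eqref{eq:tan}, its derivative has constant sign and modulus at least $\rho$. Therefore
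\begin{equation*}
\int_{A_I\cap(c-A_J)}\Psi\big(c,\varphi(t)+\varphi(c-t)\big)\diff t\le\frac1\rho\int_\R\Psi(c,y)\diff y.
\end{equation*}
We integrate in $c$ and use $\diff\sigma\le\sqrt2\diff t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:energy}}\label{sec:energy}

Fix a quarter $Q_0\in\D_0$. In this section all arcs $I,J,Q$ belong to $\D_0(Q_0)$. We write $I^{(k)}$ for the $k$-th ancestor of $I$, with $I^{(0)}=I$. We write $3Q$ and $7Q$ for the intersections with $Q_0$ of the concentric dilates of $Q$. The relation $J\sim Q$ means that $\abs J=\abs Q$ and that the distance between $J$ and $Q$ is $\abs Q$ or $2\abs Q$. For a given $Q$ there are at most four such arcs $J$, and they lie in $7Q$. For $k\ge0$ let
\begin{equation*}
\mathcal P_k\coloneqq\big\{(I,J)\colon I^{(k)}\subseteq Q_0,\ J\sim I^{(k)}\big\}.
\end{equation*}

We need two lemmata on these pairs. The first is the pointwise inequality announced in the Introduction.

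\begin{lemma}\label{lem:pointwise}
Let $\zeta_Q$ be complex numbers such that $\zeta_Q=\zeta_{Q'}+\zeta_{Q''}$ whenever $Q',Q''$ are the halves of $Q$. Assume that $\sup_{\abs Q\le r}\abs{\zeta_Q}\to0$ as $r\to0$. Then
\begin{equation*}
\abs{\zeta_{Q_0}}^2\le96\sum_{k\ge0}\ \sup_{(I,J)\in\mathcal P_k}\abs{\zeta_I\zeta_J}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $\lambda\coloneqq\abs{\zeta_{Q_0}}>0$. Choose an arc $I$ of minimal length with $\abs{\zeta_I}>\lambda/8$. Every arc $Q$ with $\abs Q=\abs I$ satisfies $\abs{\zeta_Q}\le\lambda/4$, since its halves are shorter than $I$. Thus the arcs of length $\abs I$ that make up $3I$ contribute at most $3\lambda/4$ to $\zeta_{Q_0}$.

The set $Q_0\setminus3I$ is the disjoint union of the finitely many sets $3I^{(k+1)}\setminus3I^{(k)}$. Each of these consists of at most three arcs $J\sim I^{(k)}$. Hence
\begin{equation*}
\frac\lambda4\le3\sum_k\max_{J\sim I^{(k)}}\abs{\zeta_J}.
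\end{equation*}
We multiply this by the inequality $\lambda/8<\abs{\zeta_I}$.
\end{proof}

The second provides the decay in $k$. It is the only step where we need $P>4$ rather than $P\ge4$.

\begin{lemma}\label{lem:decay}
Let $u>2$ and $\eta=(u-2)/(2u-2)$. For every finite measure $S$ on $\Sp$ and every $k\ge0$,
\begin{equation*}
\sum_{(I,J)\in\mathcal P_k}\frac{(S(I)S(J))^{u/2}}{\abs J}\lesssim2^{-k\eta}\,\E_p(S).
\end{equation*}
\end{lemma}

\begin{proof}
We have $0<\eta<1$ and $u/2=(1-\eta)+\eta u$. By H\"older's inequality, for every $Q$,
\begin{equation*}
\sum_{I^{(k)}=Q}S(I)^{u/2}\le S(Q)^{1-\eta}\Big(\sum_{I^{(k)}=Q}S(I)^u\Big)^\eta.
\end{equation*}
We bound $S(Q)$ and $S(J)$, for $J\sim Q$, by $S(7Q)$. Since $u/2+1-\eta=u(1-\eta)$ and $\abs Q=2^k\abs I$, the sum in the statement is at most
\begin{equation*}
4\sum_Q\Big(\frac{S(7Q)^u}{\abs Q}\Big)^{1-\eta}\Big(2^{-k}\sum_{I^{(k)}=Q}\frac{S(I)^u}{\abs I}\Big)^\eta.
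\end{equation*}
By H\"older's inequality in $Q$, this is at most
\begin{equation*}
4\cdot2^{-k\eta}\Big(\sum_Q\frac{S(7Q)^u}{\abs Q}\Big)^{1-\eta}\Big(\sum_I\frac{S(I)^u}{\abs I}\Big)^\eta\lesssim2^{-k\eta}\,\E^{\D_0}(S).
\end{equation*}
Lemma~\ref{lem:dyadic} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Let $S=n_\#(g^s\sigma)$. We may assume $\E_p(S)<\infty$, so that $S$ is finite and has no atoms. The energy decreases when $g$ does. By splitting the circle into quarters and by monotone convergence, we may therefore assume that $g$ is bounded and vanishes outside a bounded subset of $\Gamma_{Q_0}$. Again by monotone convergence, we may restrict the supremum defining $M\widehat f$ to a finite family of rectangles, provided that our bounds do not depend on the family.

\textbf{Part I: linearization.} Let $R(x)$ be a Borel choice of a rectangle attaining the maximum at $x\in\Gamma$. We define
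\begin{equation*}
b_x(y)\coloneqq\abs{R(x)}^{-1}1_{R(x)}(y)\,\overline{\operatorname{sgn}\widehat f(x+y)}.
\end{equation*}
The maximum at $x$ equals
\begin{equation*}
\int\widehat f(x+y)b_x(y)\diff y=\int f(\xi)e^{-2\pi ix\cdot\xi}\,\widehat b_x(\xi)\diff\xi.
\end{equation*}
For an arc $Q$ we put
\begin{equation*}
F_Q(\xi)\coloneqq\int_{\Gamma_Q}e^{-2\pi ix\cdot\xi}\,\widehat b_x(\xi)\,g(x)\diff\sigma(x).
\end{equation*}
The norms $\norm{\widehat b_x}_P$ are bounded in $x$, because the family is finite. By Fubini's theorem, the quantity to be estimated is $\int fF_{Q_0}$. It is thus enough to prove
\begin{equation}\label{eq:goal}
\norm{F_{Q_0}}_{L^P(\R^2)}^P\lesssim\E_p(S).
\end{equation}

\textbf{Part II: separated arcs.} Let $(I,J)\in\mathcal P_k$, so that $I$ and $J$ are at distance at least $\abs J$. For a Schwartz function $G$ and $x,x'\in\Gamma$, we have
\begin{multline*}
\abs[\Big]{\int G(\xi)e^{-2\pi i(x+x')\cdot\xi}\,\widehat b_x(\xi)\widehat b_{x'}(\xi)\diff\xi}\\
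=\abs[\Big]{\iint\widehat G(x+x'+y+y')b_x(y)b_{x'}(y')\diff y\diff y'}\le MM\widehat G(x+x').
\end{multline*}
We apply H\"older's inequality with the exponents $s$ and $P/2$, and then Lemma~\ref{lem:sum}, to get
\begin{align*}
\abs[\Big]{\int GF_IF_J}&\le\int_{\Gamma_I}\int_{\Gamma_J}g(x)g(x')\,MM\widehat G(x+x')\diff\sigma(x')\diff\sigma(x)\\
&\lesssim(S(I)S(J))^{1/s}\abs J^{-2/P}\norm{MM\widehat G}_{L^{P/2}(\R^2)}.
\end{align*}
Since $P/2>2$, the strong maximal theorem and the Hausdorff--Young inequality bound the last norm by a multiple of $\norm G_{L^s(\R^2)}$. By duality,
\begin{equation}\label{eq:bilinear}
\norm{F_IF_J}_{L^{P/2}(\R^2)}^{P/2}\lesssim\frac{(S(I)S(J))^{u/2}}{\abs J}.
\end{equation}

\textbf{Part III: summation.} The finite measure $n_\#(g\sigma)$ has no atoms, because $S$ has none. Moreover, $\abs{F_Q(\xi)}\le\int_{\Gamma_Q}g\diff\sigma$. Hence Lemma~\ref{lem:pointwise} applies to the numbers $F_Q(\xi)$ for every $\xi$, and gives
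\begin{equation*}
\abs{F_{Q_0}}^2\le96\sum_{k\ge0}\Big(\sum_{(I,J)\in\mathcal P_k}\abs{F_IF_J}^{P/2}\Big)^{2/P}.
\end{equation*}
We take norms in $L^{P/2}(\R^2)$. By \eqref{eq:bilinear} and Lemma~\ref{lem:decay},
\begin{equation*}
\norm{F_{Q_0}}_{L^P(\R^2)}^2\lesssim\sum_{k\ge0}\big(2^{-k\eta}\E_p(S)\big)^{2/P}\lesssim\E_p(S)^{2/P}.
\end{equation*}
This is \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For the lower bound we add up Knapp examples at all scales and positions. The next lemma shows that they do not interfere with each other.

\begin{lemma}\label{lem:lower}
Let $1<p\le4/3$, let $Q_0$ be a quarter of a grid $\D$, and let $\Gamma'$ be a bounded subarc of $\Gamma_{Q_0}$. Put $\ell_Q=\sigma(\Gamma'\cap\Gamma_Q)$. For every bounded weight $g$ vanishing outside $\Gamma'$,
\begin{equation*}
\sum_{Q\in\D(Q_0),\ \ell_Q>0}\frac1{\ell_Q^2\abs Q}\Big(\int_{\Gamma_Q}g\diff\sigma\Big)^P\lesssim\norm{\widehat{g\sigma}}_{L^P(\R^2)}^P.
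\end{equation*}
\end{lemma}

\begin{proof}
We use the coordinates of Section~\ref{sec:curves} and write $g_Q=g1_{\Gamma_Q}$. Let $c=1/18$. For $\xi_2>0$ we consider the family
\begin{equation*}
\mathcal Q(\xi_2)\coloneqq\big\{Q\in\D(Q_0)\colon c/2<\xi_2\,\ell_Q\abs Q\le c\big\}.
\end{equation*}
If $Q\subsetneq Q'$, then $\ell_Q\abs Q\le\ell_{Q'}\abs{Q'}/2$. So the arcs in $\mathcal Q(\xi_2)$ are pairwise disjoint, and the intervals $A_Q$ are disjoint up to endpoints. For fixed $\xi_2$, the function $\widehat{g_Q\sigma}(\cdot,\xi_2)$ is the one-dimensional Fourier transform of
\begin{equation*}
t\mapsto1_{A_Q}(t)\,g(z(t))\abs{z'(t)}e^{-2\pi i\xi_2\varphi(t)}.
\end{equation*}
Theorem~\ref{thm:RdF} therefore gives
\begin{equation}\label{eq:slice}
\sum_{Q\in\mathcal Q(\xi_2)}\norm{\widehat{g_Q\sigma}(\cdot,\xi_2)}_{L^P(\R)}^P\lesssim\norm{\widehat{g\sigma}(\cdot,\xi_2)}_{L^P(\R)}^P.
\end{equation}

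Let $Q\in\mathcal Q(\xi_2)$. Fix $x_Q\in\Gamma'\cap\Gamma_Q$ and $v_Q\in\tan Q$. If $\abs{\xi_1+v_Q\xi_2}\le c/\ell_Q$ and $x\in\Gamma'\cap\Gamma_Q$, then \eqref{eq:tan} yields
\begin{equation*}
\abs{\xi\cdot(x-x_Q)}\le\abs{\xi_1+v_Q\xi_2}\ell_Q+2\xi_2\abs Q\ell_Q\le3c=\frac16.
\end{equation*}
As $g\ge0$, it follows that $\abs{\widehat{g_Q\sigma}(\xi)}\ge\frac12\int g_Q\diff\sigma$ for these $\xi_1$. Thus
\begin{equation*}
\norm{\widehat{g_Q\sigma}(\cdot,\xi_2)}_{L^P(\R)}^P\gtrsim\frac1{\ell_Q}\Big(\int g_Q\diff\sigma\Big)^P.
\end{equation*}
An arc $Q$ with $\ell_Q>0$ belongs to $\mathcal Q(\xi_2)$ for $\xi_2$ in an interval of length $c/(2\ell_Q\abs Q)$. Integrating \eqref{eq:slice} over $\xi_2>0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part I: the upper bound.} We may assume that $S$ is finite. Let $h\ge0$ satisfy $\norm h_{L^{q'}(w\sigma)}\le1$, and put $g=hw$. Then $g^s\sigma=H_0\,w^m\sigma$, where $H_0=h^sw^{s-m}1_{\{w>0\}}$. By \eqref{eq:exponents},
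\begin{equation*}
\norm{H_0}_{L^a(w^m\sigma)}=\norm h_{L^{q'}(w\sigma)}^s\le1.
\end{equation*}
Taking the conditional expectation with respect to $n$, we obtain $n_\#(g^s\sigma)=HS$ with $\norm H_{L^a(S)}\le1$. Theorem~\ref{thm:energy} and Lemma~\ref{lem:trace} give
\begin{equation*}
\int_\Gamma M\widehat f\;hw\diff\sigma\lesssim\E_p(HS)^{1/P}\norm f_p\lesssim[S]_{p,q}^{1/P}\norm f_p.
\end{equation*}
The supremum over $h$ proves (i).

\textbf{Part II: the lower bound.} Fix a quarter $Q_0\in\D_0$ and a bounded subarc $\Gamma'$ of $\Gamma_{Q_0}$. The measure $S'=n_\#(w^m1_{\Gamma'}\sigma)$ is finite by \eqref{eq:RH}. Let $H\in L^a(S')$ be non-negative, and take $\avg H_Q$ and $H^*$ with respect to $S'$ and $\D_0$. We define
\begin{equation*}
h\coloneqq(H^*\circ n)^{1/s}\,w^{m/s-1}\,1_{\Gamma'\cap\{w>0\}}.
\end{equation*}
By \eqref{eq:exponents} and Doob's inequality,
\begin{equation*}
\norm h_{L^{q'}(w\sigma)}^s=\norm{H^*}_{L^a(S')}\lesssim\norm H_{L^a(S')}.
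\end{equation*}
By \eqref{eq:linear} and duality, the weights $g_j=\min\{hw,j\}$ satisfy $\norm{\widehat{g_j\sigma}}_P\le N\norm h_{L^{q'}(w\sigma)}$. We apply Lemma~\ref{lem:lower} to $g_j$ and let $j\to\infty$. This gives
\begin{equation}\label{eq:tested}
\sum_{Q\in\D_0(Q_0),\ \ell_Q>0}\frac1{\ell_Q^2\abs Q}\Big(\int_{\Gamma_Q}hw\diff\sigma\Big)^P\lesssim N^P\norm H_{L^a(S')}^u.
\end{equation}

Let $S'(Q)>0$ and $A=\Gamma'\cap\Gamma_Q$. On $A$ we have $H^*\circ n\ge\avg H_Q$. Since $m/s\ge1$, Jensen's inequality and \eqref{eq:RH} yield
\begin{align*}
\int_Ahw\diff\sigma\ge\avg H_Q^{1/s}\int_Aw^{m/s}\diff\sigma&\ge\avg H_Q^{1/s}\,\ell_Q\Big(\frac1{\ell_Q}\int_Aw\diff\sigma\Big)^{m/s}\\
&\ge D^{-m/s}\,\ell_Q\Big(\frac1{\ell_Q}\int_QH\diff S'\Big)^{1/s}.
\end{align*}
We insert this in \eqref{eq:tested}. The powers of $\ell_Q$ cancel, because $P/s=u=P-2$, and we are left with
\begin{equation}\label{eq:tested2}
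\sum_{Q\in\D_0(Q_0)}\frac1{\abs Q}\Big(\int_QH\diff S'\Big)^u\lesssim D^{mu}N^P\norm H_{L^a(S')}^u.
\end{equation}

The choice $H=1$ bounds $S'(Q_0)^{u-u/a}$ independently of $\Gamma'$, so $S$ is finite. Now take any non-negative $H\in L^a(S)$. In \eqref{eq:tested2} we let $\Gamma'$ increase to $\Gamma_{Q_0}$ and sum over the four quarters. Lemma~\ref{lem:dyadic} gives $T(S)\lesssim D^{mu}N^P$, and (ii) follows from Lemma~\ref{lem:trace}.

Finally, the weight $w=1$ satisfies \eqref{eq:RH} with $D=1$, and $\abs{\widehat f}\le M\widehat f$ everywhere for Schwartz functions $f$. This proves the last assertion.
\end{proof}

\section{Proofs of Theorem~\ref{thm:wiener}, the corollaries, and Proposition~\ref{prop:example}}\label{sec:wiener}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
We write $S=S_\Gamma$.

\textbf{Part I: convergence.} By the differentiation theorem for measures, the limit of $r/S(B(\omega,r))$ as $r\to0$ is finite for $S$-almost every $\omega$. If $p=4/3$, it follows that $V=\infty$ almost everywhere, and (i) is trivial. Let $p<4/3$. For every weight $g$, H\"older's inequality gives
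\begin{equation*}
\Big(\int_{\Gamma_Q}g^s\diff\sigma\Big)^u\le S(Q)^{u-1}\int_{\Gamma_Q}g^P\diff\sigma.
\end{equation*}
We divide by $\abs Q$ and sum over $Q\in\D_0$. By Lemma~\ref{lem:dyadic}, we get $\E_p(n_\#(g^s\sigma))\lesssim\int g^PV\diff\sigma$. Theorem~\ref{thm:energy} now yields
\begin{equation*}
\int_\Gamma M\widehat f\;g\diff\sigma\lesssim\norm f_p\,\norm{gV^{1/P}}_{L^P(\sigma)}
\end{equation*}
for all weights $g$ vanishing outside $\{V<\infty\}$. This is \eqref{eq:hardy}, by duality.

Choose Schwartz functions $f_j$ with $\sum_j\norm{f-f_j}_p^p<\infty$. By \eqref{eq:hardy}, we have $M(\widehat f-\widehat f_j)(x)\to0$ for almost every $x\in\{V<\infty\}$. At such a point $\widehat f_j(x)$ is a Cauchy sequence, since $\abs{\widehat f_j-\widehat f_k}\le M(\widehat f_j-\widehat f_k)$. Let $c(x)$ be its limit. For every $j$, the continuity of $\widehat f_j$ gives
\begin{equation*}
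\limsup_{\operatorname{diam}R\to0}\frac1{\abs R}\int_R\abs{\widehat f(x+y)-c(x)}\diff y\le M(\widehat f-\widehat f_j)(x)+\abs{\widehat f_j(x)-c(x)}.
\end{equation*}
The right-hand side tends to zero, so $x$ is a strong Lebesgue point with value $c(x)$. At such a point, $\abs{c(x)-\widehat\psi(x)}\le M(\widehat f-\widehat\psi)(x)$ for every Schwartz function $\psi$. Together with \eqref{eq:hardy}, this proves the last claim in (i).

\textbf{Part II: divergence.} We partition $\{V=\infty\}$ into finitely many Borel sets of the form
\begin{equation*}
Z=\{V=\infty\}\cap\Gamma_{Q_0}\cap\Gamma_{Q_1},
\end{equation*}
where $Q_0\in\D_0$ and $Q_1\in\D_1$ are quarters.

\emph{Step 1. If $g$ is a bounded weight vanishing outside $Z$ and $\widehat{g\sigma}\in L^P(\R^2)$, then $g=0$ almost everywhere.}

Write $n_\#(g\sigma)=GS$. The density $G$ is bounded, and we may take it to vanish outside $\{W_pS=\infty\}\cap Q_0\cap Q_1$. For $i\in\{0,1\}$, Lemma~\ref{lem:lower} with $\Gamma'=\Gamma_{Q_i}$ and $\ell_Q=S(Q)$ gives
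\begin{equation*}
\int\sum_{\omega\in Q\in\D_i(Q_i)}\avg G_Q^P\,\frac{S(Q)^{u-1}}{\abs Q}\diff S(\omega)<\infty.
\end{equation*}
By the martingale convergence theorem, $\avg G_Q\to G(\omega)$ as $Q$ shrinks to $\omega$, for $S$-almost every $\omega$. Hence $W^{\D_0}S$ and $W^{\D_1}S$ are finite almost everywhere on $\{G>0\}$. By Lemma~\ref{lem:dyadic}, so is $W_pS$. This forces $G=0$ almost everywhere, and then $\int g\diff\sigma=0$.

\emph{Step 2. For all $\Lambda,\varepsilon>0$ there is a Schwartz function $f$ with $\norm f_p\le\varepsilon$ and $\sigma(Z\cap\{\re\widehat f\le\Lambda\})\le\varepsilon$.}

In the real Banach space $L^1(Z,\sigma)$ we consider the convex set
\begin{equation*}
\mathcal C\coloneqq\big\{\re\widehat f-h\colon f\text{ Schwartz},\ \norm f_p\le\varepsilon,\ 0\le h\in L^1(Z,\sigma)\big\}.
\end{equation*}
Suppose that the constant function $2\Lambda$ is not in the closure of $\mathcal C$. By the Hahn--Banach theorem, there is a real $g\in L^\infty(Z,\sigma)$ such that
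\begin{equation*}
\sup_{\psi\in\mathcal C}\int_Z\psi g\diff\sigma<2\Lambda\int_Zg\diff\sigma.
\end{equation*}
Since $h\ge0$ is arbitrary, we have $g\ge0$. Since $0\in\mathcal C$, we have $g\ne0$. Moreover, $\re\int f\,\widehat{g\sigma}$ is bounded over the Schwartz functions with $\norm f_p\le\varepsilon$, so $\widehat{g\sigma}\in L^P(\R^2)$. This contradicts Step 1.

Hence there are $f$ and $h$ as above with $\norm{2\Lambda-\re\widehat f+h}_{L^1(Z)}\le\Lambda\varepsilon$. The function in this norm is at least $\Lambda$ where $\re\widehat f\le\Lambda$, and Step 2 follows.

\emph{Step 3. Construction of $f$.}

Let $Z_1,Z_2,\dots$ be a sequence in which each of the sets $Z$ occurs infinitely often. Put $r_0=1/2$. We choose inductively Schwartz functions $f_k$ and radii $r_k$. By Step 2 we can arrange that
\begin{equation*}
\norm{f_k}_p\le2^{-k}(\pi r_{k-1}^2)^{1/P},\qquad\re\widehat f_k>k+2+\sum_{j<k}\norm{\widehat f_j}_\infty\quad\text{on }Z_k\setminus E_k,
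\end{equation*}
where $\sigma(E_k)\le2^{-k}$. We then take $r_k<r_{k-1}/2$ so small that $\widehat f_k$ oscillates by at most $1$ on every disc of radius $r_k$.

Let $f=\sum_kf_k\in L^p(\R^2)$. For $j>k$, the inequalities of H\"older and Hausdorff--Young show that the average of $\abs{\widehat f_j}$ over a disc of radius $r_k$ is at most $2^{-j}$. Consequently,
\begin{equation*}
\re\frac1{\pi r_k^2}\int_{\abs y<r_k}\widehat f(x+y)\diff y\ge k\qquad\text{for }x\in Z_k\setminus E_k.
\end{equation*}
By the Borel--Cantelli lemma, almost every point of $\{V=\infty\}$ belongs to $Z_k\setminus E_k$ for infinitely many $k$. This proves (ii).
\end{proof}

\begin{remark}\label{rmk:geometric}
\normalfont
We verify that $V(x)<\infty$ is equivalent to \eqref{eq:wiener}. If $x$ lies on a segment contained in $\Gamma$, both conditions fail. Otherwise, both depend only on a short arc around $x$.

On either side of $x$, let $\theta(\ell)$ be the angle between $n(x)$ and the normal at the point $y$ at arclength distance $\ell<\ell_0$ from $x$. If $\ell_0$ is small, then $\abs{x-y}\approx\ell$ and $\abs{n(x)-n(y)}\approx\theta(\ell)$. Let $L(r)$ be the length of the interval $\{\ell<\ell_0\colon\theta(\ell)<r\}$. Fubini's theorem gives
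\begin{equation*}
\int_0^{\ell_0}\frac{\ell^{P-4}}{\theta(\ell)}\diff\ell=\frac1{P-3}\int_0^\infty\frac{L(r)^{P-3}}{r^2}\diff r.
\end{equation*}
For small $r$, the values of $L(r)$ on the two sides add up to $S_\Gamma(B(n(x),r))$.
\end{remark}

\begin{remark}\label{rmk:range}
\normalfont
Let $p>1$ and $q\ge1$, and suppose that a non-zero measure $\mu=w\sigma$ satisfies \eqref{eq:linear}. Take a Lebesgue point of $w$ at which $w>0$ and $\kappa$ is finite. The arc of length $\ell$ around it lies in a rectangle of area $O(\ell^3)$, so \eqref{eq:knapp} gives $q\le p'/3$.

If $p\ge4/3$, then every bounded and compactly supported weight $g\le w$ has $\widehat{g\sigma}\in L^{p'}\cap L^\infty\subseteq L^4$. This contradicts Step 1 above for the exponent $4/3$, applied to a compact convex curve containing the support of $g$. The divergence in Theorem~\ref{thm:wiener}(ii) also persists for $4/3<p\le2$. It suffices to convolve the example for $p=4/3$ with a Schwartz function whose Fourier transform equals $1$ near $\Gamma$.
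\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:knapp}]
The maximal estimate implies \eqref{eq:linear}, and hence \eqref{eq:knapp}. Conversely, assume \eqref{eq:knapp}. Let $I$ be a subarc of a quarter, and let $A$ be a subarc of $\Gamma_I$ of finite length $\ell>0$. Then $A$ lies in a rectangle of area $\ell^2\abs I$. By \eqref{eq:RH} and \eqref{eq:knapp},
\begin{equation*}
\int_Aw^m\diff\sigma\le D^m\ell^{1-m}\big(C(\ell^2\abs I)^{q/P}\big)^m=(CD)^m\abs I^{q/(P-2q)}.
\end{equation*}
Exhausting $\Gamma_I$ by such arcs $A$, we obtain the same bound for $S(I)$. Thus $[S]_{p,q}<\infty$, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The number $\delta$ is the $S_\Gamma$-essential infimum of the lower local dimension
\begin{equation*}
\liminf_{r\to0}\frac{\log S_\Gamma(B(\omega,r))}{\log r},
\end{equation*}
see \cite[Chapter~10]{Fal}. If $\delta(P-3)>1$, choose $\delta'<\delta$ with $\delta'(P-3)>1$. For almost every $\omega$ we have $S_\Gamma(B(\omega,r))\le r^{\delta'}$ for all small $r$. Hence $W_pS_\Gamma(\omega)<\infty$.

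If $\delta(P-3)<1$, choose $\delta'>\delta$ with $\delta'(P-3)<1$. For $\omega$ in a set of positive measure, we have $S_\Gamma(B(\omega,r))\ge r^{\delta'}$ for arbitrarily small $r$. For these $r$, the integral over $(r,2r)$ shows that $W_pS_\Gamma(\omega)\ge r^{\delta'(P-3)-1}/2$. Hence $W_pS_\Gamma(\omega)=\infty$. Part (i) now follows from Theorem~\ref{thm:wiener}.

We turn to (ii). Since $\sigma$ is finite, an estimate for one value of $q$ implies it for all smaller ones. If $P\le3+1/\delta$, then $W_pS_\Gamma=\infty$ on the support of $S_\Gamma$. By Theorem~\ref{thm:main}(ii), the estimate fails already for $q=1$. If $P>3+1/\delta$, then $q_0=\delta P/(1+2\delta)$ satisfies $p<q_0\le P/3$ and $P/q_0-2=1/\delta$. Therefore $[S_\Gamma]_{p,q}$ is finite for $q=q_0$ and infinite for $q>q_0$. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
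Let $N_j=3^{j^2}$. Let $\mu_k$ be the image under $t\mapsto(t,t^2)$ of the Riesz product
\begin{equation*}
1_{[0,1]}(t)\prod_{j=1}^k(1+\cos2\pi N_jt)\diff t.
\end{equation*}
This is a probability measure. Put $\varepsilon=1-3q/P>0$. Let $A\subseteq[0,1]$ be an interval with $1/N_{i+1}<\abs A\le1/N_i$. The product of the factors with $j\le i$ is at most $2^i$. The product of the other factors has period $1/N_{i+1}$ and mean one. So the arc over $A$ has $\mu_k$-measure at most $2^{i+1}\abs A\lesssim\abs A^{1-\varepsilon}$.

A rectangle $R$ meets the parabola in at most five arcs. If such an arc lies over $A$, then its convex hull has area $\abs A^3/6\le\abs R$. Hence $\mu_k(R)\lesssim\abs R^{q/P}$, uniformly in $k$.

On the other hand, $\widehat\mu_k(N_j,0)=1/2$ for $1\le j\le k$, and the functions $\widehat\mu_k$ are uniformly Lipschitz. Thus $\norm{\widehat\mu_k}_P^P\gtrsim k$. By duality, the best constant in \eqref{eq:linear} for $\mu_k$ is at least $\norm{\widehat\mu_k}_P$, and so it tends to infinity. If $k_j$ grows fast enough, the measure $\mu=\sum_j2^{-j}\mu_{k_j}$ has the required properties.
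\end{proof}

\begin{remark}\label{rmk:ryou}
\normalfont
For $0<\alpha<1$, Ryou \cite{Ryo} constructed a measure on a compact subset of the parabola of dimension $\alpha$ that satisfies \eqref{eq:linear} for $q=2$ and $p'>6/\alpha$. Translations of the parameter $t$ are induced by area-preserving affine maps, so they preserve the constant in \eqref{eq:linear}. Mollifying this singular measure in $t$ thus gives weights $w$ that satisfy \eqref{eq:linear} with a common constant, while $\int w^m\diff\sigma\to\infty$. This shows that Theorem~\ref{thm:main}(ii) is false without \eqref{eq:RH}.
\end{remark}

\appendix

\section{Dyadic potentials}\label{sec:appendix}

The arguments in this appendix are standard in nonlinear potential theory, compare \cite{HW,Ada,KS,COV}. We give them in the form and with the uniformity that we have used.

\subsection{Proof of Lemma~\ref{lem:dyadic}}
If $\omega\in Q$, then $Q\subseteq B(\omega,r)$ for $r>\abs Q$. Hence
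\begin{equation*}
\frac{S(Q)^{u-1}}{\abs Q}\le2\int_{\abs Q}^{2\abs Q}\frac{S(B(\omega,r))^{u-1}}{r^2}\diff r,
\end{equation*}
and summing over $Q$ gives $W^\D S\le2W_pS$.

For the other bound we use the one-third trick, see Mei \cite{Mei}. The endpoints of the arcs of length $2\pi2^{-j}$ in $\D_0$ are at distance at least $2\pi2^{-j}/3$ from those in $\D_1$. Consequently, every arc $I$ is contained in some $Q\in\D_0\cup\D_1$ with $\abs Q\le6\abs I$. We apply this to the arcs $B(\omega,2^{-j}\pi)$, $j\ge0$. Each $Q$ is used for boundedly many $j$, and the range $r>\pi$ is controlled by the term $Q=\Sp$. This proves $W_pS\lesssim W^{\D_0}S+W^{\D_1}S$.

Every arc of one grid is covered by two arcs of the same length from any other grid. So the energies $\E^\D(S)$ for different grids are comparable. Integrating the pointwise bounds gives $\E_p(S)\approx\E^\D(S)$. Finally, the terms with $\abs Q>\pi/2$ are controlled by those of the four quarters. \qed

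\subsection{Proof of Lemma~\ref{lem:trace}}
Let $c_Q=S(Q)^u/\abs Q$. By Lemma~\ref{lem:dyadic}, for every grid $\D$,
\begin{equation}\label{eq:carleson}
\E_p(HS)\approx\sum_{Q\in\D}c_Q\avg H_Q^u.
\end{equation}

\textbf{Case I: $p\le q$.} Here $a\le u$. Put $\beta=P/q-2=u-u/a$. For every arc $I$, the choice $H=1_I$ gives
\begin{equation*}
\frac{S(I)^u}{\abs I}\le\E_p(1_IS)\le T(S)\,S(I)^{u/a}.
\end{equation*}
The first inequality holds because $I\subseteq B(\omega,r)$ for $\omega\in I$ and $r>\abs I$. Thus $[S]_{p,q}\le T(S)$, both for $p<q$ and for $p=q$.

Conversely, let $K=[S]_{p,q}\in(0,\infty)$. We claim that for every $Q'\in\D$,
\begin{equation}\label{eq:packing}
\sum_{Q\subseteq Q'}c_Q\lesssim K\,S(Q')^{u/a}.
\end{equation}
For $p=q$ this follows from Lemma~\ref{lem:dyadic} applied to $1_{Q'}S$. For $p<q$ we have $0<\beta<u-1$, and $S(Q)\le\min\{S(Q'),(K\abs Q)^{1/\beta}\}$ for $Q\subseteq Q'$. The two bounds agree at the length $r_0=S(Q')^\beta/K$. Summing two geometric series, we find for $\omega\in Q'$
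\begin{equation*}
\sum_{\omega\in Q\subseteq Q'}\frac{S(Q)^{u-1}}{\abs Q}\lesssim\frac{S(Q')^{u-1}}{r_0}=K\,S(Q')^{u/a-1}.
\end{equation*}
Integration over $Q'$ with respect to $S$ proves \eqref{eq:packing}.

Now let $\norm H_{L^a(S)}=1$ and $\lambda>0$. The maximal arcs with $\avg H_Q>\lambda$ partition the set $\{H^*>\lambda\}$, whose measure is at most $\lambda^{-a}$. By \eqref{eq:packing} and $u/a\ge1$,
\begin{equation*}
\sum_{Q\colon\avg H_Q>\lambda}c_Q\lesssim K\,S(\{H^*>\lambda\})^{u/a}\le K\lambda^{a-u}S(\{H^*>\lambda\}).
\end{equation*}
We multiply by $u\lambda^{u-1}$ and integrate in $\lambda$. By \eqref{eq:carleson} and Doob's inequality,
\begin{equation*}
\E_p(HS)\lesssim K\norm{H^*}_{L^a(S)}^a\lesssim K.
\end{equation*}

\textbf{Case II: $q<p$.} Here $a>u$, and the exponent conjugate to $a/u$ is $q(p-1)/(p-q)$. By Jensen's inequality, Lemma~\ref{lem:dyadic}, and H\"older's inequality,
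\begin{equation*}
\sum_Qc_Q\avg H_Q^u\le\sum_Qc_Q\avg{H^u}_Q=\int H^u\,W^\D S\diff S\lesssim[S]_{p,q}\norm H_{L^a(S)}^u.
\end{equation*}
So $T(S)\lesssim[S]_{p,q}$.

Conversely, let $h\in L^{a/u}(S)$ be non-negative. Since $h^*\ge\avg h_Q$ on $Q$, we obtain from \eqref{eq:carleson} and Doob's inequality
\begin{align*}
\int h\,W^\D S\diff S=\sum_Qc_Q\avg h_Q&\le\sum_Qc_Q\avg{(h^*)^{1/u}}_Q^u\\
&\lesssim T(S)\norm{h^*}_{L^{a/u}(S)}\lesssim T(S)\norm h_{L^{a/u}(S)}.
\end{align*}
We apply this to $\D=\D_0$ and $\D=\D_1$. Lemma~\ref{lem:dyadic} and duality give $[S]_{p,q}\lesssim T(S)$. \qed

\end{document}
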